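# Parabolic equations on roughly evolving Hilbert spaces: sharp conditions for well-posedness and regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alphonse, Elliott and Stinner proved well-posedness and regularity for parabolic equations on Hilbert spaces whose inner product evolves differentiably. We prove well-posedness for nondifferentiable and discontinuous evolutions, including all those of finite $p$-variation with $p<2$. The elliptic operator need only be measurable in time. We determine exactly which moduli of continuity, and which moduli of variation, are admissible. The same thresholds govern maximal regularity for symmetric forms. We also construct a continuous symmetric form of class $W^{1/p,p}$, for every $p>1$, without maximal regularity. This answers a question of Arendt, Dier and Fackler.

## 1. Introduction

### 1.1 The problem

Let $V\subset H\subset V^*$ be a Gelfand triple of real separable Hilbert spaces, with norms $\|\cdot\|_V$, $|\cdot|$, $\|\cdot\|_*$. Write $(\cdot,\cdot)$ for the inner product of $H$ and $J:V\to V^*$ for the Riesz map.

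Let $M(t)\in\mathcal L(H)$ and $A(t)\in\mathcal L(V,V^*)$ be weakly measurable on $[0,T]$. We study
$$(Mu)'+Au=f,\qquad (Mu)(0)=g. \tag{1}$$
Throughout, for some $\nu\in(0,1]$,
$$M(t)=M(t)^*,\qquad \nu\le M(t)\le\nu^{-1}, \tag{2}$$
$$\|A(t)\|\le\nu^{-1},\qquad \langle A(t)v,v\rangle\ge\nu\|v\|_V^2-\nu^{-1}|v|^2. \tag{3}$$
A *solution* is a function $u\in L^2(0,T;V)$ with $Mu\in H^1(0,T;V^*)$ that satisfies (1). We always use the continuous representative of $Mu$.

Equation (1) is the pulled-back form of the problem $L\dot u+Au+\Lambda u=f$ of [AES], which is posed on spaces $V(t)=\phi_tV$ and $H(t)=\phi_tH$. Indeed, put
$$(M(t)v,\tilde v)=(L(t)\phi_tv,\phi_t\tilde v)_{H(t)}.$$
By [AES, Lemma 3.5], their problem is (1) for $\phi_{-t}u(t)$, with $g=M(0)u_0$. The elliptic operator is the pullback of $A+\Lambda-\dot L-\Lambda L$, which satisfies (3). For $L=\mathrm{Id}$, the operator $M(t)$ represents the inner product of $H(t)$. Unlike the original formulation, (1) makes sense when $M$ has no derivative.

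### 1.2 Previous results

**Evolving spaces.** The main theorem of [AES], Theorem 3.6, assumes that the inner product has a bounded time derivative and that an "evolving space equivalence" holds. The extension to Banach spaces and monotone operators in [ACDE] also assumes a bounded derivative. For heat flows, [KS] assumes a Lipschitz logarithmic density, and the estimates in [CGHS] use a one-sided bound on its derivative.

**Maximal regularity.** The regularity theorem [AES, Theorem 3.13] concerns, after pullback, the property $u'\in L^2(0,T;H)$ for
$$B(t)u'+A_s(t)u+A_n(t)u=f,\qquad u(0)=u_0. \tag{4}$$
Here $A_s$ is symmetric and $A_n$ has lower order. For $B=\mathrm{Id}$ this is Lions' problem. It is equivalent to the special case $A=J$ of (1), by the substitutions in §4.2 and §5.1.

- For merely measurable $B$, maximal regularity is known when $A_s$ is Lipschitz [ADLO] or of bounded variation [D]. Rougher forms are treated in [AO1], for continuous $B$.
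- For $B=\mathrm{Id}$, sufficient conditions are $C^{1/2+\varepsilon}$ regularity [OS], a modulus of continuity with $\int_0^1\omega(h)h^{-3/2}dh<\infty$ [HO], and $H^{1/2+\varepsilon}$ regularity [DZ]. Achache and Ouhabaz [AO2] reach piecewise $H^{1/2}$ under an additional smallness hypothesis, which together form condition (S) below. These papers also treat nonsymmetric forms.
- Maximal regularity can fail for $C^{1/2}$ forms [F], even for divergence-form operators [N], and for forms in $B^{1/2}_{p,q}$ with $q>2$ [ADF].

Arendt, Dier and Fackler [ADF, §10] ask whether $W^{1/2,2}$ regularity alone suffices, in particular for symmetric forms. They also leave open the critical line $W^{1/p,p}$, $1<p\le2$.

### 1.3 Results

A *partition* is a finite set $0=t_0<\dots<t_m=T$. Its *cells* are the open intervals $(t_{i-1},t_i)$.

A *step function* $Z$ takes constant values $Z_I$ on finitely many disjoint intervals $I$ covering $[0,T]$; single points are allowed. Using the coarsest such intervals, put $|Z|_2=(\sum_I\|Z_I\|^2)^{1/2}$. Define
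$$\|R\|_U=\inf\Big\{\sum_j|Z_j|_2:\ R=\sum_jZ_j,\ Z_j\text{ step functions}\Big\}.$$
This is a version of the atomic $U^2$ norm of Koch and Tataru [KT]. We consider three conditions.

**(U)** $\|M\|_U<\infty$.

**(S)** For every $\eta>0$ there is a partition each of whose cells $I$ satisfies
$$\int_I\!\int_I\frac{\|M(t)-M(s)\|^2}{|t-s|^2}\,ds\,dt+\sup_{t\in I}\int_I\frac{\|M(t)-M(s)\|^2}{|t-s|}\,ds\le\eta^2 .$$

**(L)** $M$ is Lipschitz with values in $\mathcal L(V,H)$.

**Theorem 1 (well-posedness).** *Assume (2), (3) and one of (U), (S), (L). For all $f\in L^2(0,T;V^*)$ and $g\in H$, problem (1) has a unique solution. Moreover $Mu\in C([0,T];H)$, and*
$$\|u\|_{L^2(V)}+\|(Mu)'\|_{L^2(V^*)}+\|Mu\|_{C(H)}\le C\big(|g|+\|f\|_{L^2(V^*)}\big).$$
*The constant depends on $A$ only through $\nu$.*

**Theorem 2 (regularity).** *Let $A_s(t)$ be symmetric, satisfy (3), and satisfy (U) or (S) in the norm of $\mathcal L(V,V^*)$. Let $B(t)\in\mathcal L(H)$ and $A_n(t)\in\mathcal L(V,H)$ be bounded and weakly measurable, with $(B(t)v,v)\ge\nu|v|^2$. For all $f\in L^2(0,T;H)$ and $u_0\in V$, problem (4) has a unique solution $u\in H^1(0,T;H)\cap L^2(0,T;V)$. Moreover $u\in C([0,T];V)$, and*
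$$\|u'\|_{L^2(H)}+\|A_su\|_{L^2(H)}+\|u\|_{C(V)}\le C\big(\|u_0\|_V+\|f\|_{L^2(H)}\big).$$

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Put
$$\mathcal I_q(\omega)=\int_0^1\Big(\frac{\omega(h)}{\sqrt h}\Big)^q\frac{dh}h .$$
We use three classes of paths:

- $M\in C^\omega$ if $\|M(t)-M(s)\|\le\omega(|t-s|)$.
- $M\in \mathrm{Var}^\omega$ if $\|M(t)-M(s)\|\le\omega(|\kappa(t)-\kappa(s)|)$ for some nondecreasing, possibly discontinuous, $\kappa:[0,T]\to[0,1]$.
- $M\in W^{1/p,p}$ if $[M]_p^p:=\iint\|M(t)-M(s)\|^p|t-s|^{-2}\,ds\,dt<\infty$.

**Theorem 3 (counterexamples).** *Let $T=1$, and let $\mathcal C$ be one of the classes*

*(a) $C^\omega$, where $\mathcal I_2(\omega)=\infty$;*

*(b) $\mathrm{Var}^\omega$, where $\mathcal I_1(\omega)=\infty$;*

*(c) $\bigcap_{1<p<\infty}W^{1/p,p}$.*

*There are a Gelfand triple, a norm-continuous $M\in\mathcal C$ satisfying (2), and $f\in L^2(0,1;V)$ such that (1), with $A=J$ and $g=0$, has no solution.*

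*There is also a norm-continuous, symmetric, coercive $A_s\in\mathcal C$ for which maximal regularity fails in (4), with $B=\mathrm{Id}$, $A_n=0$ and $u_0=0$.*

Call a class *admissible* if (1) is uniquely solvable for every triple, every $M$ in the class satisfying (2), every $A$ satisfying (3), and all data. With Lemma 5 below we obtain:

**Corollary 4.**

1. *$C^\omega$ is admissible if and only if $\int_0^1\omega(h)^2h^{-2}\,dh<\infty$.*
2. *$\mathrm{Var}^\omega$ is admissible if and only if $\int_0^1\omega(h)h^{-3/2}\,dh<\infty$. In particular, finite $p$-variation is admissible if and only if $p<2$.*
3. *$C^0\cap W^{1/p,p}$ is not admissible for any $p>1$.*

*The same three statements hold for maximal regularity of (4), with $A_s$ in place of $M$.*

### 1.4 What is new

To my knowledge, the following results are new.

- **Theorems 1 and 2 under (U)**, already for $A=J$ and $B=\mathrm{Id}$. For symmetric forms, this one condition contains both bounded variation [D] and the Dini condition of [HO]. It also allows dense sets of jumps with nonsummable sizes.
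- **Theorems 1 and 2 under (S) with merely measurable $A$ and $B$.** Maximal regularity for $B=\mathrm{Id}$ is due to [AO2].
- **Theorem 3.** Part (a) extends the known abstract counterexamples to every modulus that is not square-Dini. Part (b) shows that the variation scale has a different threshold. Part (c) answers the question of [ADF] negatively and shows that the additional hypothesis in [AO2] cannot be dropped.

The easy case (L) is included so that Theorem 1 contains [AES, Theorem 3.6]: Lemma 3.4 and (L8) there imply (L). No evolving space equivalence is used in our proofs.

Theorem 2 contains [AES, Theorem 3.13], without its assumption on a basis. Indeed, apply (A3), (A7) and (A8) there to $\phi_tv$ and to $\phi_t(v\cos nt+\tilde v\sin nt)$, and let $n\to\infty$. This shows that, up to a null set of times, the pulled-back principal form is Lipschitz and symmetric.

**Example.** Let $\Gamma(t)=X_t(\Gamma_0)$, where $\Gamma_0$ is a compact Lipschitz hypersurface and the maps $X_t$ are uniformly bi-Lipschitz and measurable in $t$. Conservative diffusion on $\Gamma(t)$ is described by
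$$\frac d{dt}\int_{\Gamma(t)}u\,v_t+\int_{\Gamma(t)}\nabla_\Gamma u\cdot\nabla_\Gamma v_t=\langle f,v_t\rangle,\qquad v_t=v\circ X_t^{-1},\quad v\in H^1(\Gamma_0).$$
Here $M(t)$ is multiplication by the area Jacobian of $X_t$. The problem is therefore well posed if this Jacobian has finite $p$-variation in $L^\infty(\Gamma_0)$ for some $p<2$. No velocity field need exist. Our counterexamples are abstract, and we do not claim sharpness within this geometric class.

## 2. Preliminaries

**Lemma 5.** *If $\mathcal I_2(\omega)<\infty$, every $M\in C^\omega$ satisfies (S). If $\mathcal I_1(\omega)<\infty$, every $M\in\mathrm{Var}^\omega$ satisfies (U). Finite $p$-variation with $p<2$ implies (U).*

*Proof.* In the first case, the left side of (S) is at most $4|I|\,\mathcal I_2(\omega)$ when $|I|\le1$.

In the second case, on each nonempty interval $\kappa^{-1}([k2^{-j},(k+1)2^{-j}))$ let $M_j$ equal one of the values of $M$ there. Then $M_j\to M$ uniformly, and
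$$|M_{j+1}-M_j|_2\le(2^{j+1}+1)^{1/2}\omega(2^{-j}).$$
The right side is summable.

For the last claim, take $\kappa(t)$ proportional to the $p$-th power of the $p$-variation on $[0,t]$, and $\omega(h)=Ch^{1/p}$. ∎

For a closed subspace $F\subset H$ with orthogonal projection $P_F$, put $N_F(t)=(P_FM(t)|_F)^{-1}$. Then
$$\nu\le N_F\le\nu^{-1},\qquad\|N_F(t)-N_F(s)\|\le\nu^{-2}\|M(t)-M(s)\|. \tag{5}$$

**Lemma 6.**

1. *Under (U), for $0<\eta\le\nu/4$ there is a partition, independent of $F$, on each cell of which $N_F=\mathrm{const}+\sum_jZ_j$. Here the $Z_j$ are symmetric step functions with $\sum_j|Z_j|_2\le C_\nu\eta$.*
2. *On a cell as in (S), the oscillation of $M$ is at most $2\eta$.*
3. *Conditions (U) and (S) pass from $M$ to $M^{-1}$. Under any of (U), (S), (L), $M$ has strong one-sided limits everywhere.*

*Proof.* We have $\sup\|R\|\le\|R\|_U$. Passing to a common refinement gives $|Z\tilde Z|_2\le|Z|_2|\tilde Z|_2$, so $\|\cdot\|_U$ is submultiplicative.

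Write $M=M^0+R$, with $M^0$ a symmetric step function and $\|R\|_U\le\eta$. Then $M^0\ge\nu/2$. On a cell where $M^0$ is constant, put $N^0=(P_FM^0|_F)^{-1}$. The Neumann series
$$N_F=N^0+\sum_{k\ge1}(-N^0P_FR|_F)^kN^0$$
proves 1, after symmetrising the step functions.

For $a<b$ in a cell as in (S),
$$\|M(b)-M(a)\|^2\le\frac2{b-a}\int_a^b\big(\|M(b)-M(t)\|^2+\|M(t)-M(a)\|^2\big)dt\le4\eta^2 .$$
This proves 2.

The assertion about inverses follows from 1 and (5) with $F=H$. Under (U) or (S), $M$ is a uniform limit of step functions, so it has one-sided limits. Under (L), it is strongly continuous by density of $V$ in $H$. ∎

For a function $G$ on $\mathbb T=\mathbb R/2\pi\mathbb Z$ with values in a normed space, put
$$\Delta_hG=G(\cdot+h)-G,\qquad [G]^2=\int_{-\pi}^\pi\|\Delta_hG\|_{L^2}^2\frac{dh}{h^2}.$$
We need the following standard Besov duality. Square brackets after a functional denote its action.

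**Lemma 7.** *Let $X$ be a finite-dimensional normed space, $G\in L^2(\mathbb T;X)$ and $\Phi\in H^1(\mathbb T;X^*)$. Then $|\int_{\mathbb T}\Phi'[G]|\le C\,[\Phi]\cdot[G]$, with an absolute constant $C$.*

*Proof.* Choose a real even $\psi\in C_c^\infty(-1,1)$ with mean zero and $\int_0^\infty\hat\psi(r)^2\,dr/r=1$. Put $\psi_r=r^{-1}\psi(\cdot/r)$. Parseval's identity gives
$$\int_{\mathbb T}\Phi'[G]=\int_0^\infty\!\!\int_{\mathbb T}\big((\psi')_r*\Phi\big)[\psi_r*G]\,dt\,\frac{dr}{r^2}.$$
Since $\psi$ has mean zero, $\|\psi_r*G\|_{L^2}^2\le Cr^{-1}\int_{|h|<r}\|\Delta_hG\|_{L^2}^2\,dh$. By Fubini and periodicity,
$$\int_0^\infty\|\psi_r*G\|_{L^2}^2\,r^{-2}dr\le C[G]^2 .$$
The same holds for $\psi'$ and $\Phi$. Apply Cauchy–Schwarz. ∎

## 3. An approximate transport formula

The following estimate replaces the transport theorem of [AES].

Let $F\subset V$ be finite-dimensional and write $N=N_F$. On $F$ define the Hilbert norm
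$$\|x\|_{F^*}=\sup\{(x,v):v\in F,\ \|v\|_V\le1\}.$$
For $w\in H^1(a,b;F)$ put $u=Nw$, $E=(Nw,w)$, and
$$Q(a,b)=\max_{[a,b]}|w|^2+\int_a^b\big(\|u\|_V^2+\|w'\|_{F^*}^2\big).$$

**Proposition 8.** *Assume (U), (S) or (L). For every $\varepsilon>0$ there is a partition such that, for every $[a,b]$ contained in a cell, every $F$ and every $w$,*
$$\mathcal R:=E(b)-E(a)-2\int_a^b(u,w')\qquad\text{satisfies}\qquad|\mathcal R|\le\varepsilon\,Q(a,b).$$

*Proof.* Write $Q=Q(a,b)$ and $\mu=\max|w|$. Constants below do not depend on $F$, $w$, $a$, $b$, or the small parameter $\eta\le\nu/4$.

Let $X$ be the space of symmetric operators on $(F,|\cdot|)$, with the operator norm. Define $\Phi(t)\in X^*$ by $\Phi(t)[Z]=(Zw(t),w(t))$. Then
$$\|\Phi(t)-\Phi(s)\|\le2\mu|w(t)-w(s)|,\qquad\Phi'[N]=2(u,w'). \tag{6}$$

**Case (U).** Use the partition of Lemma 6(1). Let $\mathsf v$ be the 2-variation of $w$, that is, the supremum of $(\sum_i|w(t_i)-w(s_i)|^2)^{1/2}$ over finite families of nonoverlapping intervals $[s_i,t_i]\subset[a,b]$. It is finite because $w$ is absolutely continuous.

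As in Young integration [Y], (6) and Cauchy–Schwarz give, for every step function $Z$,
$$\Big|\int_a^b\Phi'[Z]\Big|\le2\mu\mathsf v\,|Z|_2. \tag{7}$$

We claim that, for nonoverlapping nondegenerate closed intervals $I_i\subset[a,b]$ and points $\sigma_i\in I_i$,
$$\sum_i\Big|\int_{I_i}\Phi'[N-N(\sigma_i)]\Big|\le C\eta\mu\mathsf v. \tag{8}$$
First replace $N$ by one step function $Z$. Intervals contained in a single step contribute zero, so discard them. A remaining interval that meets a given step contains an endpoint of that step. Thus each step meets at most four remaining intervals. For any choice of signs, both step functions
$$\sum_i\pm1_{I_i^\circ}Z\qquad\text{and}\qquad\sum_i\pm1_{I_i^\circ}Z(\sigma_i)$$
therefore have $|\cdot|_2$ at most $2|Z|_2$. By (7), the sum for $Z$ is at most $8\mu\mathsf v|Z|_2$. Summing over the $Z_j$ of Lemma 6 proves (8).

Next we bound $\mathsf v$. Given nonoverlapping intervals $I_i=[s_i,t_i]$, choose $\sigma_i\in(s_i,t_i)$ such that $\|u(\sigma_i)\|_V^2$ is at most the mean of $\|u\|_V^2$ over $I_i$. For $r\in\{s_i,t_i\}$,
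$$\begin{aligned}
\nu|w(r)-w(\sigma_i)|^2&\le2\int_{\sigma_i}^r\big(N(\sigma_i)(w-w(\sigma_i)),w'\big)\\
&=2\int_{\sigma_i}^r(u-u(\sigma_i),w')-\int_{\sigma_i}^r\Phi'[N-N(\sigma_i)].
\end{aligned}$$
The first term on the last line is at most $4\|u\|_{L^2(I_i;V)}\|w'\|_{L^2(I_i;F^*)}$. Sum over $i$ and $r$, use (8), and take the supremum over families. This gives $\mathsf v^2\le C(Q+\mu\mathsf v)$, and hence $\mathsf v^2\le CQ$.

Finally,
$$\mathcal R=\Phi(b)[N(b)-N(a)]-\int_a^b\Phi'[N-N(a)].$$
Lemma 6(1) and (8) give $|\mathcal R|\le C\eta Q$.

**Case (S).** Use the partition in (S), and put
$$Q_0=\mu^2+\|u\|_{L^2(V)}\|w'\|_{L^2(F^*)}\le Q .$$
The quantities $Q_0$ and $\mathcal R$, and those in (S), are invariant under affine changes of time. We may therefore assume $[a,b]=[0,\pi]$.

Extend $u,w,N,\Phi$ evenly to $\mathbb T$. Then $w\in H^1(\mathbb T;F)$. Also $[N]\le C\eta$, because the folding map $\mathbb T\to[0,\pi]$ is 1-Lipschitz.

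Since $\Delta_hu=N(\cdot+h)\Delta_hw+(\Delta_hN)w$,
$$\tfrac\nu2|\Delta_hw|^2\le(\Delta_hu,\Delta_hw)+C\mu^2\|\Delta_hN\|^2 .$$
Using $\int_{-\pi}^\pi|e^{ikh}-1|^2h^{-2}dh\le2\pi|k|$ and Parseval's identity,
$$\Big|\int_{-\pi}^\pi\!\int_{\mathbb T}(\Delta_hu,\Delta_hw)\,dt\,\frac{dh}{h^2}\Big|\le C\sum_k|k|\,\|\hat u_k\|_V\|\hat w_k\|_{F^*}\le CQ_0 .$$
Thus $[w]^2\le CQ_0$, and (6) gives $[\Phi]\le CQ_0$.

Let $\bar N$ be the affine function on $[0,\pi]$ that agrees with $N$ at both endpoints. By Lemma 6(2) and (5), $\|\bar N'\|\le C\eta$. Put $G=N-\bar N$ on $[0,\pi]$, and $G=0$ on the rest of $\mathbb T$. Then
$$[G]^2\le\int_0^\pi\!\!\int_0^\pi\frac{\|G(t)-G(s)\|^2}{|t-s|^2}\,ds\,dt+2\int_0^\pi\|G(t)\|^2\Big(\frac1t+\frac1{\pi-t}\Big)dt\le C\eta^2 .$$
The last integral is controlled by the second term of (S) at the two endpoints.

Integration by parts gives $\mathcal R=\int_0^\pi\Phi[\bar N']-\int_{\mathbb T}\Phi'[G]$. By Lemma 7, $|\mathcal R|\le C\eta Q_0$.

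**Case (L).** Here $P_FM|_F$ is Lipschitz, and $\mathcal R=-\int_a^b((P_FM|_F)'u,u)$. Hence
$$|\mathcal R|\le C\int_a^b\|u\|_V|u|\le C(b-a)^{1/2}Q .$$

In each case, choose $\eta$ or the mesh small enough. ∎

## 4. Well-posedness and regularity

### 4.1 Proof of Theorem 1

**Existence.** Choose increasing finite-dimensional spaces $F_n$ whose union is dense in $V$. The linear system
$$(w_n',v)+\langle Au_n,v\rangle=\langle f,v\rangle\quad(v\in F_n),\qquad u_n=N_{F_n}w_n,\qquad w_n(0)=P_{F_n}g$$
has bounded measurable coefficients. It therefore has a solution $w_n\in H^1(0,T;F_n)$, and
$$\|w_n'\|_{F_n^*}\le\|f\|_*+\nu^{-1}\|u_n\|_V .$$

Refine the partition of Proposition 8 so that its mesh is at most $\varepsilon$. For $[a,t]$ in a cell, take $v=u_n$ and use (3):
$$E_n(t)+\nu\int_a^t\|u_n\|_V^2\le E_n(a)+\nu^{-1}\int_a^t\|f\|_*^2+C_\nu\varepsilon\,Q_n(a,t). \tag{9}$$
Consequently, for $[a,b]$ in a cell,
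$$Q_n(a,b)\le C_\nu\Big(|w_n(a)|^2+\int_a^b\|f\|_*^2+\varepsilon\,Q_n(a,b)\Big).$$
Fix $\varepsilon$ small enough to absorb the last term. By continuity of $w_n$, the resulting bound extends to closed cells. Iterating over the cells gives
$$Q_n(0,T)\le C\big(|g|^2+\|f\|_{L^2(V^*)}^2\big), \tag{10}$$
uniformly in $n$ and in all $A$ satisfying (3).

Along a subsequence, $u_n\rightharpoonup u$ in $L^2(V)$. Put $w(t)=g+\int_0^t(f-Au)$. The integrated Galerkin equations and (10) show that $w(t)\in H$ and $w_n(t)\rightharpoonup w(t)$ in $H$ for every $t$. For $v\in F_k$ and $n\ge k$ we have $(w_n,v)=(Mu_n,v)$, so $w=Mu$ almost everywhere.

Thus $u$ is a solution and satisfies the stated bounds. Since $w$ is bounded in $H$ and continuous in $V^*$, it is weakly continuous in $H$.

**Uniqueness for $A=J$.** If $w=Mu$ and $w'+Ju=0$, then
$$\tfrac12\tfrac d{dt}\|w\|_*^2=-(Mu,u)\le0. \tag{11}$$
So $w(0)=0$ implies $u=0$. This step uses no time regularity of $M$.

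**Uniqueness in general.** We use the method of continuity. The space
$$W_0=\{u\in L^2(V):Mu\in H^1(V^*),\ (Mu)(0)=0\}$$
is complete in its graph norm. For $\theta\in[0,1]$ define $\mathcal P_\theta:W_0\to L^2(V^*)$ by
$$\mathcal P_\theta u=(Mu)'+\big((1-\theta)J+\theta A\big)u .$$
By the existence proof, every $f$ has a preimage under $\mathcal P_\theta$ of norm at most $C\|f\|$, with $C$ independent of $\theta$.

Hence, if $\mathcal P_\theta$ is injective, it is invertible with $\|\mathcal P_\theta^{-1}\|\le C$. Then $\mathcal P_{\theta'}$ is invertible whenever $|\theta'-\theta|<\nu/(2C)$. By (11), $\mathcal P_0$ is injective. Finitely many steps show that $\mathcal P_1$ is injective.

**Strong continuity.** For $x\in F_n$,
$$(N_{F_n}(t)x,x)=\sup_{v\in F_n}\{2(x,v)-(M(t)v,v)\}.$$
This formula and its analogue on $H$ give
$$(M(t)^{-1}w(t),w(t))\le\liminf_nE_n(t),\qquad E_n(0+)\le(M(0+)^{-1}g,g).$$
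In (9), let successively $a\downarrow0$, $n\to\infty$, $t\downarrow0$ and $\varepsilon\downarrow0$, using (10). We obtain
$$\limsup_{t\downarrow0}\,(M(t)^{-1}w(t),w(t))\le(M(0+)^{-1}g,g).$$
Also $w(t)\rightharpoonup g$, and $M(t)^{-1}\to M(0+)^{-1}$ strongly. Expanding $(M(t)^{-1}(w(t)-g),w(t)-g)$ now shows that $w(t)\to g$ in $H$.

Conditions (U), (S) and (L) are preserved by restriction and by time reversal. Restriction and uniqueness give right continuity at every time.

For left continuity at $t_0$, let $\tilde u,\tilde w,\tilde M$ be the reversals of $u,w,M$ about $t_0$. Then $\tilde u$ solves (1) for $\tilde M$, with operator $J$, forcing $\tilde w'+J\tilde u\in L^2(V^*)$ and datum $w(t_0)\in H$. So $\tilde w$ is right continuous at $0$. ∎

### 4.2 Proof of Theorem 2

Adding $\nu^{-1}\mathrm{Id}$ to $A_s$ and subtracting it from $A_n$, we may assume that $A_s$ is coercive.

We apply Theorem 1 to the triple with $\mathcal V=H$ and pivot space $\mathcal H=V^*$. Identify $\mathcal V^*$ with $H$ through the inner product of $H$. Since $(x,v)_{V^*}=(J^{-1}x,v)$ for $v\in H$, the embedding $\mathcal H\to\mathcal V^*$ is $J^{-1}$. Put
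$$\mathcal M=JA_s^{-1}\in\mathcal L(\mathcal H),\qquad\mathcal A=B^{-1}(\mathrm{Id}+A_nA_s^{-1})\in\mathcal L(\mathcal V,\mathcal V^*).$$

The operator $A_sJ^{-1}$ is symmetric and uniformly positive on $\mathcal H$, and it satisfies (U) or (S). By Lemma 6, so does its inverse $\mathcal M$. Moreover
$$(\mathcal Ax,x)\ge c|x|^2-C\|x\|_*|x|,$$
so $\mathcal A$ satisfies (3) in the new triple, with a smaller $\nu$.

As an element of $\mathcal V^*$, the vector $\mathcal Mx$ is $A_s^{-1}x$. Therefore $u\in H^1(H)\cap L^2(V)$ solves (4) if and only if $x=A_su$ belongs to $L^2(\mathcal V)$ and solves
$$(\mathcal Mx)'+\mathcal Ax=B^{-1}f,\qquad(\mathcal Mx)(0)=Ju_0 .$$
Theorem 1 gives existence, uniqueness and the estimate. It also gives $Ju=\mathcal Mx\in C([0,T];V^*)$, that is, $u\in C([0,T];V)$. ∎

## 5. Proof of Theorem 3

The use of lacunary oscillations in (a) goes back to [F]. Placing examples on successive time intervals is also done in [N]. Parts (b) and (c) use different mechanisms.

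### 5.1 Reduction to finite-dimensional blocks

Let $I$ be one of the intervals $I_m=(1-2^{-m},1-2^{-m-1})$, $m\ge1$, and put $\ell=|I|$. A *block* on $I$ consists of:

- a finite-dimensional Euclidean space $K$ with orthonormal basis $(e_k)$;
- a diagonal matrix $\Lambda=\operatorname{diag}(\lambda_k)$ with $\lambda_k\ge1$;
- a continuous path $b:\mathbb R\to K$ vanishing outside $I$, with $|b|\le1$.

Starting from $z=0$ at the left endpoint of $I$, solve the linear system
$$z'=-\Lambda y,\qquad y=z-\alpha b,\qquad\alpha=1-(b,z). \tag{12}$$
Define the *dissipation* $D=\sum_kD_k$ by
$$D_k=\lambda_k\int_Iy_k^2=\lambda_k^{-1}\int_I(z_k')^2 .$$
For $s,t\in I$, Cauchy–Schwarz gives
$$|z_k(t)-z_k(s)|^2\le\lambda_k|t-s|\,D_k. \tag{13}$$
Furthermore,
$$\tfrac12\tfrac d{dt}|\Lambda^{-1/2}z|^2=-|z|^2+\alpha-\alpha^2 .$$
Integrating gives $\int_I\alpha^2\le\int_I\alpha$, and hence
$$\int_I\alpha^2\le\ell. \tag{14}$$

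Suppose that every $I_m$ carries a block with $D>1$. Let $K$, $\Lambda$, $b$ now denote the orthogonal sums over all blocks. Put $H=\mathbb R\oplus K$, and define $V$ and $M$ by
$$\|(\alpha,y)\|_V^2=\alpha^2+|\Lambda^{1/2}y|^2,\qquad M=G^*G,\qquad G(t)(\alpha,y)=(\alpha,y+\alpha b(t)).$$
Then (2) holds, and the increments of $M$ and $M^{-1}$ are bounded by $C|b(t)-b(s)|$, with $C$ absolute.

On $[0,\frac12]$ put $\alpha=2t$ and $y=z=0$. On $[\frac12,1)$ solve (12). Only finitely many blocks are involved before any time $T'<1$. The components belonging to earlier blocks decay freely and do not affect $\alpha$.

The function $u=(\alpha,y)$ satisfies $Mu=(\min(2t,1),z)$. On every $[0,T']$ it therefore solves (1) with $A=J$, $g=0$ and
$$f=\big(\alpha+2\cdot1_{[0,1/2]},\,0\big).$$
By (14), $f\in L^2(0,1;V)$. By (11), any solution on $[0,1]$ must equal $u$. But $\int_{I_m}\|u\|_V^2>1$ for every $m$. So no solution exists.

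For the assertion about (4), take pivot space $V^*$, form domain $H$, the symmetric coercive form $(M(t)^{-1}w,v)$, and the same $f$. Maximal regularity would give $w\in H^1(V^*)\cap L^2(H)$ with $w(0)=0$ and
$$M^{-1}w=J^{-1}(f-w')\in L^2(V).$$
Then $M^{-1}w$ would solve (1), which is impossible.

It remains to construct blocks with $D>1$ and the required regularity. In (a) and (b) it suffices to obtain the modulus $C\omega$ with $C$ absolute, since we may start from $\omega/C$. At most one block is nonzero at any time, so summing blocks costs only a factor $2$ in the modulus.

### 5.2 A lemma on moduli

**Lemma 9.** *Let $q\in\{1,2\}$ and $\mathcal I_q(\omega)=\infty$. There are numbers $d_j\in[0,1]$, $j\ge0$, with $\sum_jd_j^q=\infty$ and*
$$\sum_jd_j2^{-j/2}\min(1,2^jh)\le C\omega(h)\qquad(0<h\le1), \tag{15}$$
*where $C$ is absolute.*

*Proof.* Put $a_j=\min(1,2^{j/2}\omega(2^{-j}))$. Then $\sum a_j^q=\infty$, and monotonicity and concavity give $0<a_i\le2^{|i-j|/2}a_j$.

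Call $i$ *good* if $a_j\le2^{|i-j|/4}a_i$ for all $j$. Put $d_i=a_i$ for good $i$, and $d_i=0$ otherwise.

For each $k$, the sequence $i\mapsto2^{-|i-k|/4}a_i$ attains its maximum. A maximiser $i$ is good by the triangle inequality, and it satisfies $a_k\le2^{-|i-k|/4}a_i$. Hence $\sum a_k^q\le C\sum d_i^q$, so the latter sum diverges.

Now fix $k$ and one side of $k$, including $k$ itself. If that side contains good indices, let $i$ be the nearest one. Summing over that side,
$$\sum_jd_j2^{-|j-k|/2}\le a_i2^{-|i-k|/2}\sum_j2^{-|j-i|/4}\le Ca_k .$$
Adding both sides and multiplying by $2^{-k/2}$ gives (15) for $h=2^{-k}$. The general case follows from monotonicity and $\omega(2h)\le2\omega(h)$. ∎

### 5.3 Blocks for (a)

Take $d_j$ from Lemma 9 with $q=2$. For $j_0\le j\le j_1$ put
$$\lambda_j=2^j,\qquad s_j(t)=\sin(2\pi2^jt),\qquad b_j=d_j2^{-j/2}s_j1_I .$$
Choose $j_0$ so that $2^{-j_0}\le\ell/64$. Then $I$ consists of full periods of each $s_j$, and $s_j$ vanishes at its endpoints. Also $|b|\le1$, and $b$ has modulus $C\omega$ by (15).

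Suppose $D\le1$. Then $\int_I|y|\le(\ell2^{-j_0})^{1/2}\le\ell/8$. Since $\alpha(1+|b|^2)=1-(b,y)$, we have $\alpha\ge\frac12-|y|$. Hence $\int_I\alpha s_j^2\ge\ell/8$.

The function $s_j$ has a primitive that vanishes at both ends of $I$ and is bounded by $2^{-j}$. Test $\alpha b_j=z_j-y_j$ against $s_j$ and integrate by parts:
$$d_j2^{-j/2}\frac\ell8\le2^{-j}\int_I|z_j'|+\int_I|y_j|\le2(\ell2^{-j}D_j)^{1/2}.$$
Thus $D\ge\frac\ell{256}\sum_{j=j_0}^{j_1}d_j^2$. For large $j_1$ this contradicts $D\le1$.

### 5.4 Blocks for (b)

Take $d_j$ from Lemma 9 with $q=1$. Let $2^{-j_0}\le\ell/4$ and $j_1\ge j_0$. Let $x_1<\dots<x_n$ be the points of $2^{-j_1}\mathbb Z$ in the closed middle half of $I$, so that $n\ge2^{j_1}\ell/2$. Define $\gamma:\mathbb R\to\mathbb R^n$ by
$$\gamma_k(x)=2^{-j_1/2}\sum_{j=j_0}^{j_1}d_j\,(1-2^j|x-x_k|)_+ .$$
This path vanishes outside $I$. For fixed $j$ and $x$, at most $2^{j_1-j+1}$ of the tent functions are nonzero. Therefore $|\gamma|\le C2^{-j_0/2}$, and
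$$|\gamma(x)-\gamma(x')|\le2\sum_jd_j2^{-j/2}\min(1,2^j|x-x'|)\le C\omega(|x-x'|).$$
Fix $j_0$ so large that $|\gamma|\le1/10$. Then fix $j_1$ so large that
$$\sum_k\gamma_k(x_k)^2\ge\frac\ell2\Big(\sum_{j=j_0}^{j_1}d_j\Big)^2>100. \tag{16}$$

We traverse $\gamma$ on geometrically shrinking time scales. Let $c$ be the midpoint of $I$, and put
$$r_k=4^{-k}\ell,\qquad\lambda_k=1/r_k,\qquad W_k=[c-r_k,\,c-r_k/2].$$
Choose a continuous nondecreasing $\kappa:\bar I\to\bar I$ that fixes the endpoints, equals $x_k$ on $W_k$, and equals $\sup I$ on $[c,\sup I]$. Put $b=\gamma\circ\kappa$ on $I$. The maps $\kappa$ of the different blocks glue to a continuous nondecreasing map of $[0,1]$. So the sum of the blocks is continuous and lies in $\mathrm{Var}^{C\omega}$.

Suppose $D\le1$. On $[c,c+r_k]$ we have $b=0$, so $z_k=y_k$ has mean square at most $D_k$ there. By (13), $|z_k|\le3\sqrt{D_k}$ on $[c-r_k,c]$.

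Fix $k$, and let bars denote means over $W_k$. The last bound and the definition of $D_i$ give
$$|\bar z_i|\le3\sqrt{D_i}\quad(i\le k),\qquad|\bar y_i|\le\sqrt{2D_i}\quad(i\ge k).$$
On $W_k$ the path $b$ is constant. Averaging (12) yields
$$\bar\alpha\Big(1+\sum_{i>k}b_i^2\Big)=1-\sum_{i\le k}b_i\bar z_i-\sum_{i>k}b_i\bar y_i\ge1-3|b| .$$
Hence $\bar\alpha\ge\frac12$, and
$$\tfrac12\gamma_k(x_k)\le\bar\alpha b_k=\bar z_k-\bar y_k\le5\sqrt{D_k}.$$
Squaring and summing over $k$ contradicts (16).

### 5.5 Blocks for (c)

Fix $p>1$ and $0<\delta\le\frac14$. We construct a block with Lipschitz $b$ such that
$$|b|\le2\delta,\qquad[b]_p\le C_p\delta,\qquad D>1. \tag{17}$$
Here $[\cdot]_p$ is taken over $\mathbb R$, so it is invariant under dilations. Translate time so that $0$ is the midpoint of $I$.

The idea is first to charge many coordinates of $z$, one at a time and at little cost in $[\cdot]_p$. One final pulse then couples all of them to a new coordinate.

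**Cutoffs of small seminorm.** Let $\chi$ decrease affinely from $1$ to $0$ on an interval of length $R$, and be constant on either side. Put $\psi(t)=\chi(\log|t|)$. The substitution $|t|=e^x$ gives
$$[\psi]_p^p\le\iint\frac{|\chi(x)-\chi(x')|^p}{\sinh^2((x-x')/2)}\,dx\,dx'\le\|\chi'\|_{L^p}^p\int_{\mathbb R}\frac{|r|^p\,dr}{\sinh^2(r/2)}=C_pR^{1-p}.$$
So there are Lipschitz cutoffs equal to $1$ near $0$, with arbitrarily small support and arbitrarily small seminorm.

Given $n$, choose such cutoffs $\psi_1,\dots,\psi_{2n}$, supported in $I$, and radii $\rho_i>0$, with
$$[\psi_i]_p\le\frac1{2n},\qquad\psi_i=1\text{ on }[-\rho_i,\rho_i],\qquad\operatorname{supp}\psi_{i+1}\subset(-\rho_i/2,\rho_i/2).$$
For $1\le k\le n$ put $\beta_k=\psi_{2k-1}-\psi_{2k}$ and $r_k=\rho_{2k-1}$. Put $r_0=\rho_{2n}/3$. The $\beta_k$ take values in $[0,1]$, have disjoint supports, and vanish on $[-3r_0,3r_0]$. Also $\beta_k=1$ on $[-r_k,-r_k/2]$.

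**The block.** Fix a Lipschitz function $\beta:\mathbb R\to[0,1]$ supported in $[-3,0]$ and equal to $1$ on $[-2,-1]$. On $K=\operatorname{span}(e_0,\dots,e_n)$ put $\lambda_k=1/r_k$ and $\zeta=n^{-1/2}\sum_{k=1}^ne_k$. Define
$$b(t)=\delta\sum_{k=1}^n\beta_k(t)e_k+\delta\,\beta(t/r_0)\,(e_0+\zeta).$$
The first two bounds in (17) hold, uniformly in $n$.

**Charging.** For $t\le-3r_0$, at most one coordinate of $b(t)$ is nonzero. Hence (12) decouples:
$$z_0=0,\qquad z_k'=\lambda_k\big(b_k-(1+b_k^2)z_k\big)\quad(k\ge1).$$
Since $0\le b_k\le1$, variation of constants gives
$$z_k(-3r_0)\ge\lambda_k\int_{-r_k}^{-r_k/2}\delta e^{-2}\,dt\ge\frac\delta{15}.$$
Thus $(z(-3r_0),\zeta)\ge\delta\sqrt n/15$.

**The final pulse.** Suppose $D\le1$. Since $\lambda_k\le1/r_0$ for all $k$, (13) gives $|z(t)-z(-3r_0)|\le2$ on $[-3r_0,0]$. On $[-2r_0,-r_0]$ we therefore have $|z_0|\le2$ and
$$\alpha=1-\delta\big(z_0+(z,\zeta)\big)\le2-\frac{\delta^2\sqrt n}{15},\qquad y_0=z_0-\delta\alpha\ge\frac{\delta^3\sqrt n}{15}-3 .$$
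For large $n$ this gives $y_0\ge2$ on an interval of length $1/\lambda_0$. Then $D_0\ge4$, a contradiction. This proves (17).

**Summation.** On $I_m$ use the exponent $p_m=1+1/m$. Choose $\delta_m\le2^{-m-1}$ so small that the block $b^{(m)}$ satisfies $[b^{(m)}]_{p_m}^{p_m}\le2^{-m}$. The sum of the blocks is continuous.

Fix $p>1$. The increments of $b^{(m)}$ are at most $1$, so $[b^{(m)}]_p^p\le2^{-m}$ whenever $p_m\le p$. The finitely many other blocks are Lipschitz with compact support, so their seminorms are finite. Hence $\sum_m[b^{(m)}]_p<\infty$, and $M$ and $M^{-1}$ belong to $W^{1/p,p}$ for every $p>1$. This completes the proof of Theorem 3. ∎
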